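\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}_\mu}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\Cov}{\mathbf{Cov}}
\DeclareMathOperator{\EW}{\mathbf{E}}
\DeclareMathOperator{\WS}{\mathbf{P}}

\title[Edge-disjoint paths in the Hammond-Sheffield urn]{A short proof of asymptotic Gaussianity in the Hammond-Sheffield urn via edge-disjoint paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
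We give an elementary proof that the sums of the colours in the power law P\'olya urn of Hammond and Sheffield \cite{HS} are asymptotically Gaussian and scale to fractional Brownian motion. One argument covers both cases of the main theorem of Igelbrink and Wakolbinger \cite{IW}. It requires neither the strong renewal theorem nor more than two moments of the colours.

A union bound over pairs of edge-disjoint paths shows, for every increment distribution, that three individuals sampled from $[n]$ are related with probability at most six times the square of the corresponding probability for two. The same union bound shows that the conditional variance, given the genealogy, is concentrated once its largest summand is removed. What remains is the central limit theorem for independent random variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}

We first recall the urn of \cite{HS}, in the notation of \cite{IW}. After stating the theorem we compare its proof with the earlier ones.

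Fix $\alpha\in(0,\frac12)$ and put $H:=\frac12+\alpha$. Consider a probability measure $\mu$ on $\N=\{1,2,\ldots\}$ such that, for some slowly varying function $L$,
\begin{equation}\label{basic}
\mu(\{n,n+1,\ldots\})\sim n^{-\alpha}L(n)\quad\text{as }n\to\infty,
\qquad \gcd\{n:\mu(n)>0\}=1 .
\end{equation}
Each individual $i\in\Z$ has the \emph{parent} $i-R_i$, where the $R_i$ are independent with distribution $\mu$. Joining every individual to its parent gives a graph $\G$ on $\Z$. For individuals $i,j$ we write $i\sim j$ if they are connected in $\G$.

Let $Y$ be a real random variable with
\begin{equation}\label{second}
\EW[Y]=0,\qquad 0<\EW[Y^2]<\infty .
\end{equation}
Given $\G$, its components receive independent copies of $Y$ as their \emph{colours}, and $Y_i$ denotes the colour of the component of $i$. With $[n]:=\{1,\ldots,n\}$ we set
\begin{equation}\label{sigman}
S_n:=\sum_{i\in[n]}Y_i,\qquad \sigma_n^2:=\Var[S_n]=\EW[Y^2]\sum_{i,j\in[n]}\WS(i\sim j).
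\end{equation}
The sequence $(Y_i)$ is stationary, so the triangle inequality in $L^2$ gives
\begin{equation}\label{subadd}
\sigma_{kn}\le k\sigma_n,\qquad k,n\in\N .
\end{equation}
By \cite[Lemma 3.1]{HS} there is a constant $c\in(0,\infty)$ such that
\begin{equation}\label{asvar}
\sigma_n^2\sim c\,n^{2H}L(n)^{-2}\quad\text{as }n\to\infty .
\end{equation}
This second moment computation is common to the earlier proofs and to ours; for completeness we include it in Section~\ref{secVar}. Since $2\Cov[S_k,S_\ell]=\sigma_k^2+\sigma_\ell^2-\sigma_{|k-\ell|}^2$, it implies
\begin{equation}\label{cov}
\sigma_n^{-2}\Cov\big[S_{\lfloor sn\rfloor},S_{\lfloor tn\rfloor}\big]\longrightarrow
\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big),\qquad s,t\ge0 .
\end{equation}
We write $B^H$ for the continuous centred Gaussian process with these limiting covariances, that is, for fractional Brownian motion with Hurst parameter $H$.

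\begin{theorem}\label{mainth}
Assume \eqref{basic} and \eqref{second}. For all $d\in\N$ and $0<t_1<\cdots<t_d<\infty$, the vector
\[
\sigma_n^{-1}\big(S_{\lfloor t_1n\rfloor},\ldots,S_{\lfloor t_dn\rfloor}\big)
\]
converges in distribution, as $n\to\infty$, to the nondegenerate Gaussian vector $(B^H_{t_1},\ldots,B^H_{t_d})$.
\end{theorem}

This contains \cite[Theorem 1.1]{IW}, which has two cases. In case (A), $Y$ is a $\pm1$-valued variable minus its mean. In case (B), $\EW[Y^4]$ is finite and $\mu$ obeys the strong renewal theorem.

Two methods of proof were available. The first, due to \cite{HS}, rests on the martingale central limit theorem. Bierm\'e, Durieu and Wang \cite{BDW} streamlined it by representing the colours as a moving average of stationary martingale differences, and Durieu and Wang \cite[Proposition 3.1]{DW} state the result for bounded $Y$. On this route one has to establish the representation and then a weighted law of large numbers for the squared martingale differences. (The latter can be reduced to the ergodic theorem as in \cite[Proposition 4]{PU}, provided one also proves ergodicity.) The second method, used in \cite{IW} for case (B), combines Stein's method with estimates for the coalescence probabilities of two, three and four individuals, which are derived from the pointwise asymptotics of the renewal measure.

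We follow \cite{IW} in treating the genealogy and its colouring separately. Given $\G$, the variable $S_n$ is a sum of independent terms, so it is enough to show that each term is small and that the conditional variance is close to its mean. Z\"ahle \cite{Z} used this scheme for the voter model in equilibrium. Two observations, for which we know no earlier source, make it short here.
\begin{itemize}
\item The triplet coalescence probability is at most six times the square of the pair coalescence probability, whatever $\mu$ is (Proposition~\ref{propcoal}). Neither probability has to be computed in order to see this.
\item If the largest summand is removed from the conditional variance, then the second moment of the rest involves only pairs of distinct components (see \eqref{trim}). Quartet coalescence probabilities therefore never appear.
\end{itemize}
Martingales, ergodic theory, Stein's method and local renewal estimates are thereby all avoided. The two inequalities that we need about $\G$ are stated in Section~\ref{secCoal} and proved in Section~\ref{secPaths}. Section~\ref{secCLT} shows that they imply asymptotic Gaussianity, and Section~\ref{secMain} puts the pieces together.

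Since $H>\frac12$, tightness follows from \eqref{asvar} by a standard argument, which is given in Section~\ref{secTight}. Thus we also recover \cite[Corollary 1.4]{IW} under the weaker assumptions. Let $S^{(n)}$ be the process that equals $S_k/\sigma_n$ at time $k/n$, $k=0,1,\ldots$, and is linear in between.

\begin{corollary}\label{funcconv}
Assume \eqref{basic} and \eqref{second}. For every $T>0$, the process $S^{(n)}$ converges in distribution to $B^H$ in $C([0,T];\R)$ with the supremum norm.
\end{corollary}

Multiplying $Y$ by a positive constant does not change $S_k/\sigma_n$. From now on we therefore take $\EW[Y^2]=1$, so that $\EW[Y_iY_j]=\WS(i\sim j)$.

\section{Two inequalities for coalescence probabilities}\label{secCoal}

Assumption \eqref{basic} plays no role in the following proposition. The individuals appearing in it need not be distinct.

\begin{proposition}\label{propcoal}
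Let $\mu$ be any probability measure on $\N$. For all $i,j,k,\ell\in\Z$,
\begin{equation}\label{twopairs}
\WS(i\sim j\not\sim k\sim\ell)\le\WS(i\sim j)\,\WS(k\sim\ell),
\end{equation}
and for all $n\in\N$,
\begin{equation}\label{triple}
\sum_{i,j,k\in[n]}\WS(i\sim j\sim k)\le\frac{6\sigma_n^4}{n}.
\end{equation}
\end{proposition}

\begin{remark}
If $\mathscr I,\mathscr J,\mathscr K$ are drawn uniformly from $[n]$, independently of each other and of $\G$, then \eqref{triple} reads
\[
\WS(\mathscr I\sim\mathscr J\sim\mathscr K)\le6\,\WS(\mathscr I\sim\mathscr J)^2 .
\]
Under the strong renewal theorem, \cite[Corollary 2.4]{IW} gives such a bound with exponent $2-\varepsilon$. Inequality \eqref{twopairs} is \cite[Lemma 7.1]{IW}; we obtain it again on the way to \eqref{triple}.
\end{remark}

\section{A triplet criterion for randomly coloured random partitions}\label{secCLT}

For each $n$ let $\mathscr P^{(n)}$ be an arbitrary random partition of $[n]$. Given the partition, colour its blocks with independent copies of a centred random variable $Y$ of variance one. Suppressing the dependence on $n$, we write $i\sim j$ if $i$ and $j$ lie in the same block, and $Y_i$ for the colour of the block of $i$. As before, $\sigma_n^2=\sum_{i,j\in[n]}\WS(i\sim j)$. The next result is a version of \cite[Theorem 3.1]{IW} without the quartet condition and without the fourth moment of $Y$.

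\begin{theorem}\label{criterion}
Suppose that \eqref{twopairs} holds for all $n$ and all $i,j,k,\ell\in[n]$, and that
\begin{equation}\label{tau}
\tau_n:=\sigma_n^{-3}\sum_{i,j,k\in[n]}\WS(i\sim j\sim k)\longrightarrow0 .
\end{equation}
Let $a_i=a_i^{(n)}$, $i\in[n]$, be real numbers with $|a_i|\le A$ for a constant $A$, and put $Z_n:=\sigma_n^{-1}\sum_{i\in[n]}a_iY_i$. Then
\[
\EW\big[e^{\ii Z_n}\big]-e^{-\Var[Z_n]/2}\longrightarrow0\quad\text{as }n\to\infty .
\]
\end{theorem}

\begin{proof}
With $C$ running through the blocks of $\mathscr P^{(n)}$, put
\[
W_C:=\sigma_n^{-1}\sum_{i\in C}a_i,\qquad V:=\sum_CW_C^2,\qquad M:=\max_CW_C^2 .
\]
Then $\EW[V]=\Var[Z_n]\le A^2$ and
\begin{equation}\label{small}
\EW[M]^{3/2}\le\EW\big[M^{3/2}\big]\le\EW\Big[\sum_C|W_C|^3\Big]\le A^3\tau_n\longrightarrow0 .
\end{equation}

a) We claim that
\begin{equation}\label{conc}
\EW\big[\,|V-\EW[V]|\,\big]\longrightarrow0 .
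\end{equation}
As a function of the vector $a=a^+-a^-$, the variable $V$ is a quadratic form, and so $V(a)=2V(a^+)+2V(a^-)-V(a^++a^-)$. It therefore suffices to prove \eqref{conc} when all $a_i$ are nonnegative. Writing $I_E$ for the indicator of $E$, we have
\begin{equation}\label{trim}
(V-M)^2\le V(V-M)\le\sum_CW_C^2\,(V-W_C^2)
=\sigma_n^{-4}\sum_{i,j,k,\ell\in[n]}a_ia_ja_ka_\ell\,I_{\{i\sim j\not\sim k\sim\ell\}} .
\end{equation}
By \eqref{twopairs}, the expectation of the right-hand side is at most $\EW[V]^2$. Hence
\[
\Var[V-M]\le\EW[V]^2-\big(\EW[V]-\EW[M]\big)^2\le2A^2\EW[M].
\]
The left-hand side of \eqref{conc} is thus at most $\sqrt{2A^2\EW[M]}+2\EW[M]$, which tends to $0$ by \eqref{small}.

b) Let $\varphi$ be the characteristic function of $Y$. Conditioning on the partition gives $\EW[e^{\ii Z_n}]=\EW\big[\prod_C\varphi(W_C)\big]$. The function $\varphi(x)-e^{-x^2/2}$ is bounded, and it is $o(x^2)$ as $x\to0$. So for each $\varepsilon>0$ there is a $K_\varepsilon<\infty$ with
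\[
\big|\varphi(x)-e^{-x^2/2}\big|\le\varepsilon x^2+K_\varepsilon|x|^3,\qquad x\in\R .
\]
Since $|\prod z_C-\prod z_C'|\le\sum|z_C-z_C'|$ for complex numbers of modulus at most one,
\[
\Big|\EW\big[e^{\ii Z_n}\big]-\EW\big[e^{-V/2}\big]\Big|\le\varepsilon A^2+K_\varepsilon A^3\tau_n .
\]
Letting $n\to\infty$ and then $\varepsilon\to0$, we see that the left-hand side tends to $0$. Finally, $\EW[e^{-V/2}]-e^{-\EW[V]/2}\to0$ by \eqref{conc}, because $e^{-x/2}$ is Lipschitz on $[0,\infty)$.
\end{proof}

\section{Edge-disjoint paths: Proof of Proposition \ref{propcoal}}\label{secPaths}

The lemma below is an elementary relative of the van den Berg-Kesten inequality \cite{BK}. Its application to triplets is modelled on the tree-graph bound of Aizenman and Newman \cite{AN} in percolation.

Every vertex of $\G$ has exactly one smaller neighbour, namely its parent. In particular $\G$ is a forest, since the largest vertex of a cycle would have two. By a \emph{path} we mean a finite self-avoiding path, possibly consisting of a single vertex. If $i\sim j$, let $\gamma_{ij}$ be the unique path in $\G$ from $i$ to $j$, and let $\mathscr M(i,j)$ be its smallest vertex (the most recent common ancestor of $i$ and $j$). Otherwise put $\mathscr M(i,j):=-\infty$. For $v\in\Z$ define
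\[
E_v(i,j;k,\ell):=\big\{\mathscr M(i,j)=v,\ k\sim\ell,\ \gamma_{ij}\text{ and }\gamma_{k\ell}\text{ have no common edge}\big\}.
\]

\begin{lemma}\label{disjoint}
For all $i,j,k,\ell,v\in\Z$,
\[
\WS\big(E_v(i,j;k,\ell)\big)\le\WS\big(\mathscr M(i,j)=v\big)\,\WS(k\sim\ell).
\]
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'$ be two fixed edge-disjoint paths in the complete graph on $\Z$. If an edge of $\gamma$ and an edge of $\gamma'$ have the same upper endpoint $u$, then the events $\{\gamma\subset\G\}$ and $\{\gamma'\subset\G\}$ require different values of $R_u$ and are disjoint. Otherwise they depend on disjoint sets of the variables $R_u$ and are independent. In both cases
\[
\WS(\gamma\subset\G,\ \gamma'\subset\G)\le\WS(\gamma\subset\G)\,\WS(\gamma'\subset\G).
\]
Sum this over all edge-disjoint pairs in which $\gamma$ leads from $i$ to $j$ and has smallest vertex $v$, and $\gamma'$ leads from $k$ to $\ell$. Then drop the requirement of edge-disjointness on the right-hand side. Because connecting paths in $\G$ are unique, the two resulting sums equal $\WS(\mathscr M(i,j)=v)$ and $\WS(k\sim\ell)$.
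\end{proof}

\begin{proof}[Proof of Proposition \ref{propcoal}]
Paths in different components have no common edge, so \eqref{twopairs} follows by summing Lemma~\ref{disjoint} over $v$.

Now suppose that $i\sim j\sim k$. As for any three vertices of a tree, there is a vertex $v$ such that any two of the paths $\gamma_{vi},\gamma_{vj},\gamma_{vk}$ meet only in $v$. At most one of the three begins with the step from $v$ to its parent. The others are increasing, since a path that has stepped from a parent to a child can only continue to a child. If, say, $\gamma_{vi}$ and $\gamma_{vj}$ are increasing, then $E_v(i,j;v,k)$ occurs. There are three possibilities for this pair of paths, so by symmetry and Lemma~\ref{disjoint},
\begin{equation}\label{treegraph}
\sum_{i,j,k\in[n]}\WS(i\sim j\sim k)
\le3\sum_{i,j\in[n]}\sum_{v\in\Z}\WS\big(\mathscr M(i,j)=v\big)\sum_{k\in[n]}\WS(v\sim k)
\le3\sigma_n^2\,\sup_{v\in\Z}\sum_{k\in[n]}\WS(v\sim k).
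\end{equation}
To bound the supremum we average over shifts. By stationarity, the Cauchy-Schwarz inequality and \eqref{subadd}, every $v\in\Z$ satisfies
\begin{align*}
n\sum_{k\in[n]}\WS(v\sim k)&=\sum_{h,k\in[n]}\WS(v+h\sim k+h)
\le\sum_{h\in[n]}\sum_{k\in[2n]}\WS(v+h\sim k)\\
&=\EW\big[(Y_{v+1}+\cdots+Y_{v+n})\,S_{2n}\big]\le\sigma_n\sigma_{2n}\le2\sigma_n^2 .
\end{align*}
Inserting this into \eqref{treegraph} gives \eqref{triple}.
\end{proof}

\section{Gaussian limits in the urn: Proof of Theorem \ref{mainth}}\label{secMain}

Let $\mathscr P^{(n)}$ be the partition of $[n]$ induced by the components of $\G$. By Proposition~\ref{propcoal} it satisfies \eqref{twopairs}, and
\begin{equation}\label{taubound}
\tau_n\le6\sigma_n/n .
\end{equation}
This tends to $0$ by \eqref{asvar}, since $H<1$. So Theorem~\ref{criterion} applies.

Fix $\lambda=(\lambda_1,\ldots,\lambda_d)\in\R^d$ and an integer $T\ge t_d$. Choose
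\[
a_i^{(Tn)}:=\frac{\sigma_{Tn}}{\sigma_n}\sum_{g=1}^d\lambda_gI_{\{i\le t_gn\}},\qquad i\in[Tn],
\]
and $a_i^{(m)}:=0$ if $m$ is not a multiple of $T$. These weights are bounded by \eqref{subadd}, and $Z_{Tn}=\sigma_n^{-1}\sum_g\lambda_gS_{\lfloor t_gn\rfloor}$. By \eqref{cov}, $\Var[Z_{Tn}]$ converges to $Q(\lambda):=\Var\big[\sum_g\lambda_gB^H_{t_g}\big]$. Hence $\EW[e^{\ii Z_{Tn}}]\to e^{-Q(\lambda)/2}$, and L\'evy's continuity theorem gives the asserted convergence.

The nondegeneracy of the limit is classical. By scaling, $\int_0^\infty|e^{\ii tx}-1|^2x^{-1-2H}\,\mathrm dx$ is a positive constant times $|t|^{2H}$. So $Q(\lambda)$ is a positive constant times $\int_0^\infty\big|\sum_g\lambda_g(e^{\ii t_gx}-1)\big|^2x^{-1-2H}\,\mathrm dx$, which vanishes only for $\lambda=0$. \qed

\begin{remark}
The bound \eqref{taubound} holds for every probability measure $\mu$ on $\N$. Thus $S_n/\sigma_n$ is asymptotically standard normal as soon as $\sigma_n=o(n)$, without any regularity of the tails of $\mu$.
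\end{remark}

\section{Tightness: Proof of Corollary \ref{funcconv}}\label{secTight}

We use the familiar moment argument for sums with regularly varying variance, see for instance \cite{T}. Here and in the next section we need Potter's bound \cite[Theorem 1.5.6]{BGT}. It says that if $x_0>0$ and $g:[x_0,\infty)\to(0,\infty)$ is regularly varying with index $\rho$ and bounded away from $0$ and $\infty$ on compact sets, then for each $\varepsilon>0$ there is a $K<\infty$ with
\begin{equation}\label{potter}
g(y)/g(x)\le K\max\big\{(y/x)^{\rho-\varepsilon},(y/x)^{\rho+\varepsilon}\big\},\qquad x,y\ge x_0 .
\end{equation}

We may take $T\in\N$. Put $\beta:=(1+\alpha)/2\in(\frac12,H)$. By \eqref{asvar} and \eqref{potter} there is a $K_T<\infty$ such that $\sigma_k/\sigma_n\le K_T(k/n)^\beta$ whenever $1\le k\le Tn$. Consequently
\[
\big\|S^{(n)}(t)-S^{(n)}(s)\big\|_{L^2}\le K_T|t-s|^\beta
\]
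if $s,t\in[0,T]$ are multiples of $1/n$. The same holds if $s$ and $t$ lie in one interval $[\frac kn,\frac{k+1}n]$, because the left-hand side then equals $n|t-s|\sigma_1/\sigma_n\le K_Tn^{1-\beta}|t-s|$. Every subinterval of $[0,T]$ splits into at most three intervals of these two kinds, so
\[
\EW\big[|S^{(n)}(t)-S^{(n)}(s)|^2\big]\le9K_T^2\,|t-s|^{1+\alpha},\qquad s,t\in[0,T],\ n\in\N .
\]
Together with $S^{(n)}(0)=0$, this is Kolmogorov's criterion for tightness in $C([0,T];\R)$, see \cite[Theorem 12.3]{B}. Since $\|S^{(n)}(t)-S_{\lfloor tn\rfloor}/\sigma_n\|_{L^2}\le1/\sigma_n\to0$, Theorem~\ref{mainth} identifies the limit as $B^H$. \qed

\section{Growth of the variance: Proof of (\ref{asvar})}\label{secVar}

This section is a condensed form of the Fourier computation in \cite{HS}. Put $q_m:=\sum_{j\ge0}\mu^{*j}(m)$ for $m\in\Z$, and $\kappa:=\sum_mq_m^2$. Thus $q_{i-v}$ is the probability that the ancestral line of $i$ visits $v$.

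We have $i\sim j$ exactly when the ancestral lines of $i$ and $j$ meet. Up to their first common point they use different variables $R_u$, so $\WS(i\sim j)$ is also the probability that two \emph{independent} lines started from $i$ and $j$ meet. From their first common point, two such lines start afresh and share $\kappa$ points in expectation. Computing the expected number of common points in two ways gives $\kappa\WS(i\sim j)=\sum_vq_{i-v}q_{j-v}$, and hence
\begin{equation}\label{green}
\kappa\,\sigma_n^2=\sum_{v\in\Z}\Big(\sum_{i\in[n]}q_{i-v}\Big)^2 .
\end{equation}

Let $\hat\mu(\theta):=\sum_m\mu(m)e^{\ii m\theta}$ and $f:=|1-\hat\mu|^{-2}$. The function $f$ is even, and by the second condition in \eqref{basic} it is finite, positive and continuous on $(0,\pi]$. By the classical Abelian theorem for characteristic functions \cite{P}, the first condition in \eqref{basic} implies
\begin{equation}\label{abel}
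|1-\hat\mu(\theta)|\sim\Gamma(1-\alpha)\,\theta^\alpha L(1/\theta)\quad\text{as }\theta\downarrow0 .
\end{equation}
Since $2\alpha<1$, the function $f$ is integrable on $[-\pi,\pi]$. For $0<r<1$ we have $|1-\hat\mu|\le|1-r\hat\mu|+(1-r)\le2|1-r\hat\mu|$. By dominated convergence, $\sum_{j\ge0}r^j\hat\mu^j=(1-r\hat\mu)^{-1}$ therefore tends to $(1-\hat\mu)^{-1}$ in $L^2([-\pi,\pi])$ as $r\uparrow1$. So $(1-\hat\mu)^{-1}$ has the Fourier coefficients $q_m$. Parseval's identity shows that $\kappa<\infty$, and it turns \eqref{green} into
\[
\kappa\,\sigma_n^2=\frac1\pi\int_0^\pi\frac{\sin^2(n\theta/2)}{\sin^2(\theta/2)}f(\theta)\,\mathrm d\theta
=\frac{nf(1/n)}\pi\int_0^{\pi n}\frac{\sin^2(x/2)}{n^2\sin^2(x/(2n))}\cdot\frac{f(x/n)}{f(1/n)}\,\mathrm dx .
\]
In the last integrand, the first factor is at most $\pi^2x^{-2}\sin^2(x/2)$. Fix $\varepsilon\in(0,1-2\alpha)$. By \eqref{potter}, applied to $g(y)=f(1/y)$ on $[1/\pi,\infty)$, the second factor is at most $K\max\{x^{-2\alpha-\varepsilon},x^{-2\alpha+\varepsilon}\}$. The product of these bounds is integrable on $(0,\infty)$, so the integral converges to
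\[
\int_0^\infty4\sin^2(x/2)\,x^{-2-2\alpha}\,\mathrm dx\in(0,\infty).
\]
By \eqref{abel}, $nf(1/n)\sim\Gamma(1-\alpha)^{-2}n^{2H}L(n)^{-2}$, and \eqref{asvar} follows. \qed

\end{document}
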